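\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BQ}{{\mathbb Q}}
\numberwithin{equation}{section}

\begin{document}

\title{Percolation at criticality in the Boolean model\\ and the stationary marked random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that, in every dimension $d\ge 2$, an irreducible stationary marked random connection
model (RCM) can have an infinite cluster at its critical intensity $t_c$. Our first example is a
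Poisson Boolean model with compact grains whose phase transition is both sharp and discontinuous.
Below $t_c$ the size of the typical cluster has finite moments of all orders, while at $t_c$ there is
a unique infinite cluster, and it contains doubly infinite paths. We then prove an integral test
for percolation in a class of multiscale models. It yields weighted RCMs with an explicit critical
intensity whose percolation probability, depending on one parameter, jumps, vanishes at a
polynomial rate, or vanishes to infinite order. It also shows that every radius distribution on
$[1,\infty)$ with tail $O(r^{-d})$ and infinite $d$-th moment belongs to an isotropic Boolean model with
star-shaped grains that percolates at criticality.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $d\ge 2$ and let $\BM$ be a complete separable metric space with a probability measure $\BQ$.
Under $\BP_t$, let $\eta$ be a Poisson process on $\R^d\times\BM$ with intensity measure $t\lambda$,
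where $\lambda:=\lambda_d\otimes\BQ$ and $\lambda_d$ is Lebesgue measure. Take a measurable function
$\varphi\colon\R^d\times\BM^2\to[0,1]$ with $\varphi(x,p,q)=\varphi(-x,q,p)$ and
\begin{align}\label{e:int}
d_\varphi:=\iint\varphi(x,p,q)\,dx\,\BQ^2(d(p,q))<\infty.
\end{align}
Joining any two points $(x,p),(y,q)$ of $\eta$ independently with probability $\varphi(y-x,p,q)$
produces the {\em stationary marked random connection model} (RCM) $\xi$. In the {\em Boolean model}
the marks are compact sets, called grains, and $\varphi(x,K,K')=\I\{K\cap(K'+x)\ne\emptyset\}$; see
\cite{LastPenrose,MeesterRoy}. In the {\em weighted} RCM of \cite{GHMM} the marks are uniform on $(0,1)$,
and $\varphi(x,p,q)$ is a non-increasing function of $g(p,q)\|x\|^d$, for a symmetric kernel $g$ that
increases in each argument.

Add to $\eta$ a {\em typical vertex}, located at the origin and carrying an independent mark of law
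$\BQ$. Let $\theta(t)$ be the probability that its cluster is infinite, and let
$t_c:=\inf\{t:\theta(t)>0\}$. Chebunin and Last \cite{CL} proved that an irreducible stationary marked
RCM has at most one infinite cluster at every intensity, including $t_c$, and that this remains so after
finitely many vertices are deleted. In \cite[Remark 12.2]{CL} they take this as evidence against doubly
infinite paths at $t_c$, and they recall the general expectation that in Euclidean space
\begin{align}\label{e:belief}
\theta(t_c)=0.
\end{align}

Much speaks for \eqref{e:belief} when $d\ge2$. In the continuum it is known for the planar Boolean model
of discs \cite{ATT}, for several high-dimensional models \cite{DH,HHLM}, and for weighted models with
many long edges \cite{Moench}; see also \cite{Berger,DHW} for long-range models on the lattice. For nearest
neighbour percolation, Kozma and Nitzan \cite{KN} reduced the problem to an inequality for finite
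graphs. That inequality has recently been proved, even for independent hyperedges \cite{OAI1}, and
critical bond percolation has been excluded on all quasi-transitive graphs with $p_c<1$ \cite{OAI2}.
Pei \cite{Pei} treats long-range kernels of fast decay in all dimensions $d\ge2$ and gives references
to the other proofs of the inequality.

We show that \eqref{e:belief} is nevertheless false in every dimension $d\ge2$, both for Boolean models
and for weighted RCMs. Our first main result (Theorems \ref{t:sharp} and \ref{t:boolean}) is a Boolean
model with $\theta(t_c)>0$ and with doubly infinite paths at $t_c$, in which the typical cluster size
has all moments for every $t<t_c$. Thus uniqueness, sharpness and finite degree moments of all orders do
not together imply continuity of the transition. Our second main result (Theorem \ref{t:test}) concerns a
class of models described by a function $L$. For small $t$ it bounds $\theta(t)$ on both sides in terms
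of the integral $\int_0^\infty e^{-tL(u)}\,du$, and in particular $\theta(t)>0$ if and only if this
integral converges. A concrete case is the graph in which $(x,p)$ and $(y,q)$, with $0<q\le p<1$, are
adjacent when
\begin{align*}
\|x-y\|^d\le\min\Big\{\frac1q,\ \frac{(u\log^\beta u)^\alpha}{p}\Big\},\qquad u:=e+\log(1/p).
\end{align*}
For large $\alpha$ its critical intensity is $1/(\kappa_d\alpha)$, where $\kappa_d$ is the volume
of the unit ball, and it percolates at criticality exactly when $\beta>1$.

In all our models, the vertices of radius at most $r$ form a subcritical graph, uniformly in $r$.
An infinite path therefore has to climb through larger and larger scales, and this is essentially a
one-dimensional problem whatever the value of $d$. The uniform subcriticality comes from the
renormalisation argument of Gou\'er\'e \cite{Gouere08,Gouere09}; see \cite{JJL} for a general form.
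The integral test is a relative of Shepp's criterion for covering a line with random intervals
\cite{Shepp}, the line being the axis of scales.

Jumps of the percolation probability are known in other settings. The classical case is inverse square
percolation on the line \cite{AN}, and simulations in \cite{GL} indicate a jump for a weighted RCM on the
line. Series on the border of convergence produce jumps on wedges of $\Z^d$ \cite{CC}, and an example
among unimodular random graphs is given in \cite{AH}. We know of no earlier example for a stationary
Poisson driven RCM with $d\ge2$. Our grains are not convex and their radii have infinite $d$-th moment,
so we make no claim about balls or about bounded grains.

Section \ref{s:setting} fixes the notation and Section \ref{s:trunc} treats the truncated graphs.
The sharp and discontinuous model is built in Section \ref{s:sharp} and turned into a Boolean model in
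Section \ref{s:boolean}. Section \ref{s:cover} contains a covering lemma, from which we derive the
integral test in Section \ref{s:test}. Section \ref{s:examples} applies the test.
The main results, valid for each $d\ge2$, fall into two groups.

\bigskip
\noindent
{\bf Sharp and discontinuous transitions:}
\begin{itemize}
\item Theorem \ref{t:sharp} gives irreducible RCMs with $\theta(t_c)>0$ whose cluster size
distribution decays faster than any power for all $t<t_c$.
\item Theorem \ref{t:boolean} realises one of them as a Boolean model, with connected grains if $d\ge3$.
\end{itemize}

\noindent
{\bf Models with an explicit critical intensity:}
\begin{itemize}
\item Theorem \ref{t:test} is the integral test.
\item Theorem \ref{t:weighted} exhibits three types of critical behaviour in the weighted RCM.
\item Theorem \ref{t:star} gives isotropic Boolean models with $\theta(t_c)>0$, star-shaped grains and
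a prescribed radius distribution.
\end{itemize}

\section{Marked RCMs with a radius function}\label{s:setting}

We write $B(x,r)$ for the closed Euclidean ball with centre $x$ and radius $r$, and $B(r):=B(0,r)$.
A vertex $(x,p)$ is said to lie in $A\subset\R^d$ if $x\in A$. The cluster of $(0,p)$ in the graph with
this vertex added is denoted by $C^{(0,p)}$, that of the typical vertex by $C^0$, and $|\cdot|$ counts
vertices. The letters $c,C$ stand for positive finite constants which may change from line to line.

From now on $\varphi$ takes only the values $0$ and $1$, so that $\xi$ is a function of $\eta$.
A {\em radius function} is a measurable map $R\colon\BM\to[1,\infty)$ such that
\begin{align}\label{e:radius}
\varphi(x,p,q)=0\ \text{ if }\|x\|>R(p)+R(q),\qquad\text{and}\qquad
\gamma:=\sup_{r>0}r^d\,\BQ(R\ge r)<\infty.
\end{align}
We let $\xi_{\le r}$ be the subgraph of $\xi$ induced by the vertices of radius at most $r$.
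Its edges have length at most $2r$.

Besides the multivariate Mecke equation and the Harris--FKG inequality
\cite[Theorems 4.4 and 20.4]{LastPenrose}, we use two facts from \cite{CL}, which hold under \eqref{e:int}.
First, $\theta(t)>0$ if and only if $\xi$ has an infinite cluster $\BP_t$-almost surely
\cite[Proposition 4.5]{CL}. For the second, put $d_\varphi(p,q):=\int\varphi(x,p,q)\,dx$ and let
$d^{(n)}_\varphi$ be the $n$-fold composition of this kernel with respect to $\BQ$. The RCM is
{\em irreducible} if and only if
\begin{align}\label{e:irred}
\sup_{n\ge1}d_\varphi^{(n)}(p,q)>0,\quad\BQ^2\text{-a.e.\ }(p,q),
\end{align}
and in this case it has almost surely at most one infinite cluster \cite[Theorems 5.7 and 12.1]{CL}.

\section{Subcriticality of the truncated graphs}\label{s:trunc}

The recursion in the following proof is due to Gou\'er\'e \cite{Gouere08,Gouere09}.

\begin{lemma}\label{l:trunc}
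There is $\varepsilon_d>0$, depending only on $d$, with the following property. If \eqref{e:radius} holds and
\begin{align}\label{e:tstar}
t\le t_*:=\varepsilon_d/\gamma,
\end{align}
then for all $r>0$ and $m\ge10$,
\begin{align*}
\BP_t(\text{$\xi_{\le r}$ contains a path from $B(r)$ to $B(mr)^c$})\le e^{-m}.
\end{align*}
\end{lemma}
\begin{proof}
Let $E(x,r)$ be the event that $\xi_{\le r}$ contains a path from $B(x,r)$ to $B(x,4r)^c$. Stopping the
path at its first exit from $B(x,4r)$, we see that this event is determined by the vertices in $B(x,6r)$.
Put $\pi(r):=\BP_t(E(0,r))$, so that $\pi(r)=0$ for $r<1$.

Each of the sets $B(10r)$ and $B(60r)\setminus B(40r)$ can be covered by $N=N(d)$ balls of radius $r$ with
centres in that set. Suppose that $E(0,10r)$ occurs and that no vertex in $B(60r)$ has radius larger than
$r$. Then $\xi_{\le r}$ contains a path between the two sets. Hence $E(x,r)\cap E(y,r)$ occurs for a
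centre $x$ of the first cover and a centre $y$ of the second. These two events are independent, because
$\|x-y\|\ge30r$. Thus
\begin{align*}
\pi(10r)\le N^2\pi(r)^2+60^d\kappa_d\,t\gamma.
\end{align*}
Take $0<\delta\le1/(2N^2)$, to be fixed below, and set $\varepsilon_d:=\delta/(2\cdot60^d\kappa_d)$.
By induction, $\pi(r)\le\delta$ for all $r>0$.

Let $\Gamma:=(r/\sqrt d)\Z^d$ and let $N_1=N_1(d)$ be the number of points of $\Gamma\cap B(12r)$.
A path as in the lemma is not contained in any ball of radius $4r$. Hence $E(z,r)$ occurs whenever
$z\in\Gamma$ is within distance $r/2$ of one of its vertices. Choose such a $z$ for each vertex and erase
loops. This gives a sequence of $k:=\lceil m/3\rceil$ distinct points of $\Gamma$ which starts in $B(2r)$,
has steps of length at most $3r$, and along which all events $E(z,r)$ occur. There are at most $N_1^k$
possible sequences, and each contains at least $k/N_1$ points at mutual distances larger than $12r$. The
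probability in question is therefore at most $(N_1\delta^{1/N_1})^k$. It remains to choose $\delta$ so small
that $N_1\delta^{1/N_1}\le e^{-3}$.
\end{proof}

\section{A sharp and discontinuous phase transition}\label{s:sharp}

The model of this section has countably many marks, arranged in blocks. Each block consists of
{\em hubs} of many different sizes and of a string of small {\em relays}. The hubs of one block communicate
with those of the next only through the whole string. As the strings get longer, their occurrence becomes
more and more sensitive to $t$.

Let $\varepsilon:=\varepsilon_d/16$. For $j\in\N$ put
\begin{align*}
h_j:=\lceil j^{1/4}\rceil,\qquad m_j:=\lceil j^{1/2}\rceil,\qquad n_j:=h_1+\cdots+h_j,\qquad r_j:=2^{n_j},
\end{align*}
and for $j\ge2$ define positive numbers $\mu_j,\rho_j,w_j$ by
\begin{align*}
\mu_j:=2^d\kappa_d\,\varepsilon j^{-2},\qquad
\rho_j^d:=\varepsilon j^{-4}\mu_j^{m_j-1}r_{j-1}^d,\qquad w_j:=\varepsilon j^{-2}\rho_j^{-d}.
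\end{align*}
These choices are made so that
\begin{align}\label{e:tuning}
w_j\kappa_d(2\rho_j)^d=\mu_j,\qquad w_j\mu_j^{m_j-1}=j^2r_{j-1}^{-d}.
\end{align}
As $j\to\infty$, $\log r_{j-1}$ has order $j^{5/4}$, whereas $\log(r_{j-1}/\rho_j)$ is positive and has order
$j^{1/2}\log j$. So we can fix $j_0\ge2$ such that
\begin{align}\label{e:j0}
\sqrt d\,(j+1)\le\rho_j\le\frac{r_{j-1}}{16m_j},\qquad 8m_j\mu_j\le1,\qquad j\ge j_0.
\end{align}
For $j\ge j_0$, {\em block} $j$ consists of the following marks:
\begin{itemize}
\item for each integer $n$ with $n_{j-1}<n\le n_j$, one hub of radius $2^n$ and weight $\varepsilon2^{-nd}$;
\item relays $(j,1),\dots,(j,m_j)$, each of radius $\rho_j$ and weight $w_j$.
\end{itemize}
All radii in the blocks up to $j$ are at most $r_j$, and
\begin{align}\label{e:weight}
\text{the total weight of block $j$ is at most }\ r_{j-1}^{-d}\exp(Cj^{1/2}\log j)\le Ce^{-cj^{5/4}}.
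\end{align}
Let $\BM$ be the union of the blocks, let $t_0\in(0,\infty)$ be the sum of all weights, and let $\BQ\{p\}$ be the
weight of $p$ divided by $t_0$. Thus the weights are the intensities of the marks under $\BP_{t_0}$. Since
$t_0\gamma\le2\varepsilon+\varepsilon\sum_jm_jj^{-2}\le8\varepsilon$, we have $2t_0\le t_*$.

We declare the following unordered pairs of marks to be {\em compatible}:
\begin{itemize}
\item a hub of block $j$ and the relay $(j,1)$;
\item the relays $(j,i)$ and $(j,i+1)$, for $1\le i<m_j$;
\item the relay $(j,m_j)$ and a hub of block $j+1$.
\end{itemize}
All other pairs, including pairs of equal marks, are incompatible. We allow any $\{0,1\}$-valued connection
function with the following two properties.
\begin{itemize}
\item[(H1)] $\varphi(x,p,q)=0$ if $\|x\|>R(p)+R(q)$. If $p,q$ are incompatible, then $\varphi(x,p,q)=0$ for
almost every $x$.
\item[(H2)] Let $p,q$ be compatible. Then $\varphi(x,p,q)=1$ if $p$ is a hub and $\|x\|\le R(p)$, and also if
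$p,q$ are relays of block $j$ and $\|x\|\le2\rho_j-\sqrt d$.
\end{itemize}
The simplest choice, which is isotropic, joins two vertices if their marks are compatible and their balls
intersect. By (H1), almost surely every edge of $\xi$ joins compatible marks.

\begin{theorem}\label{t:sharp}
Assume {\rm(H1)} and {\rm(H2)}. Then $t_c=t_0$, and the following statements hold.
\begin{itemize}
\item[{\rm(i)}] The RCM is irreducible, and for each $t$ the degree of the typical vertex has finite moments
of all orders.
\item[{\rm(ii)}] For each $t\in(0,t_c)$ there are $c,C>0$ such that
\begin{align*}
\BP_t(|C^0|>n)\le C\exp\big(-c(\log n)^{9/8}\big),\quad n\in\N.
\end{align*}
\item[{\rm(iii)}] We have $\theta(t_c)>0$. Under $\BP_{t_c}$ there is almost surely exactly one infinite
cluster, and it contains a doubly infinite self-avoiding path.
\end{itemize}
\end{theorem}

The proof uses three lemmas. A {\em $j$-bridge} is a self-avoiding path of relays of block $j$ whose first
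vertex has mark $(j,1)$ and whose last vertex has mark $(j,m_j)$. It has at least $m_j$ vertices, and we call it
{\em direct} if it has exactly $m_j$.

\begin{lemma}\label{l:bridge}
Let $j\ge j_0$, let $A\subset\R^d$ be a ball and put $a:=j^2r_{j-1}^{-d}\lambda_d(A)$.
\begin{itemize}
\item[{\rm(i)}] For $t\le t_0$, the expected number of $j$-bridges starting in $A$ is at most $6(t/t_0)^{m_j}a$.
\item[{\rm(ii)}] For $t=t_0$, the probability that no direct $j$-bridge starts in $A$ is at most $2^de/a$.
\end{itemize}
\end{lemma}
\begin{proof}
We drop the index $j$ from $m_j,\mu_j,\rho_j,w_j$.

(i) If the relay index decreases $i$ times along a bridge, then the bridge has $m-1+2i$ edges. The number of
possible sequences of marks is then at most
\begin{align*}
\binom{m-1+2i}{i}\le(1+1/m)^{m-1+2i}m^i\le e(4m)^i.
\end{align*}
By the Mecke equation, \eqref{e:tuning} and \eqref{e:j0}, the expectation is at most
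\begin{align*}
(t/t_0)^m\lambda_d(A)\,w\mu^{m-1}\,e\sum_{i\ge0}(4m\mu^2)^i\le6(t/t_0)^ma.
\end{align*}

(ii) Let $X$ count the direct bridges starting in $A$. By (H2) and \eqref{e:j0},
\begin{align*}
\BE_{t_0}X\ge a\Big(1-\frac{\sqrt d}{2\rho}\Big)^{d(m-1)}\ge2^{-d}a.
\end{align*}
A common vertex of two direct bridges has the same position in both. The ordered pairs without a common vertex
contribute $(\BE_{t_0}X)^2$ to $\BE_{t_0}X^2$. Consider the pairs whose common vertices occupy a given non-empty
set $S\subset\{1,\dots,m\}$ of positions. In the Mecke equation, integrate out the other vertices of the second
bridge in order of decreasing distance from $S$ along the bridge. Each gives a factor at most $\mu$, so these
pairs contribute at most $\mu^{m-|S|}\BE_{t_0}X$. Hence the variance of $X$ is at most
$(1+\mu)^m\BE_{t_0}X\le e\,\BE_{t_0}X$, and Chebyshev's inequality gives the claim.
\end{proof}

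\begin{lemma}\label{l:critical}
Under $\BP_{t_0}$, the graph $\xi$ almost surely contains a doubly infinite self-avoiding path.
\end{lemma}
\begin{proof}
Fix a unit vector $e_1$ and let $A_j^\pm:=B(\pm r_{j-1}e_1/2,\,r_{j-1}/8)$. By Lemma \ref{l:bridge}(ii), with
probability at least $1-Cj^{-2}$ there are direct $j$-bridges $b_j^+$ and $b_j^-$ starting in $A_j^+$ and $A_j^-$.
Their diameters are at most $2\rho_jm_j\le r_{j-1}/8$, so they are disjoint and lie in $B(r_{j-1})$.

Call a hub $(x,p)$ of block $j$ {\em central} if $\|x\|\le R(p)/2$. The number of these hubs is Poisson with mean
$2^{-d}\kappa_d\varepsilon h_j$. The probability that there are fewer than two is therefore summable in $j$.
Since $R(p)\ge2r_{j-1}$, property (H2) shows that a central hub of block $j$ is adjacent to every compatible
relay in $B(r_{j-1})$. In particular it is adjacent to the last vertices of $b^\pm_{j-1}$ and to the first
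vertices of $b_j^\pm$.

By the Borel--Cantelli lemma there is almost surely a $J$ such that, for all $j\ge J$, the bridges $b_j^\pm$ and
two distinct central hubs $v_j^\pm$ exist. Then
\begin{align*}
\dots,\ b^-_{J+1},\ v^-_{J+1},\ b^-_J,\ v^+_J,\ b^+_J,\ v^+_{J+1},\ b^+_{J+1},\ \dots
\end{align*}
is a path as required.
\end{proof}

\begin{lemma}\label{l:sub}
Let $0<t<t_0$. There is $c>0$ such that for all sufficiently large $\ell\in\N$,
\begin{align*}
\BP_t(\text{a cluster with more than $e^{3d\ell}$ vertices meets $B(1)$})\le\exp(-c\ell^{9/8}).
\end{align*}
\end{lemma}
\begin{proof}
Let $G_j$ be the subgraph of $\xi$ induced by the blocks up to $j$. It is a subgraph of $\xi_{\le r_j}$.
For $j_0\le i<j$, an {\em $(i,j)$-chain} consists of one $k$-bridge for each $k\in\{i,\dots,j-1\}$, such that
the locations $y_k$ of their first vertices satisfy
\begin{align*}
\|y_k-y_{k+1}\|\le3\ell^2r_{k+1},\quad i\le k<j,\qquad\text{where }y_j:=0.
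\end{align*}
We first show that, for large $\ell$, each of the following statements fails with probability at most
$\exp(-c\ell^{9/8})$.
\begin{itemize}
\item[(a)] All vertices in $B(1)$ belong to blocks with index at most $\ell$.
\item[(b)] For $j_0\le j\le2\ell$, each cluster of $G_j$ meeting $B(3\ell^2r_{2\ell})$ has Euclidean diameter at
most $2\ell^2r_j$.
\item[(c)] If $j_0\le k\le j\le2\ell$ and $n_j-n_{k-1}\le2\ell$, then $B(3\ell^2r_j)$ contains at most
$e^{2d\ell}$ vertices of block $k$.
\item[(d)] There is no $(i,j)$-chain with $\sqrt\ell\le i<j\le2\ell$ and $n_{j-1}-n_{i-1}\ge\ell$.
\end{itemize}

For (a) this follows from \eqref{e:weight}. For (b), cover $B(3\ell^2r_{2\ell})$ by at most $\exp(C\ell^{5/4})$
balls of radius $r_j$ and apply Lemma \ref{l:trunc} with $m=\ell^2$ to each of them. In (c) there are at most
$4\ell^2$ Poisson variables. By \eqref{e:weight} each has mean at most
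\begin{align*}
2^{2d\ell}\exp(C\ell^{1/2}\log\ell)\le e^{2d\ell}/10,
\end{align*}
so it exceeds $e^{2d\ell}$ with probability at most $\exp(-e^{2d\ell})$. For (d), note that bridges of
different blocks are independent. Summing successively over the bridges of the blocks $i,i+1,\dots,j-1$ and
using Lemma \ref{l:bridge}(i), we bound the expected number of $(i,j)$-chains by
\begin{align*}
\prod_{k=i}^{j-1}6(t/t_0)^{m_k}k^2\kappa_d(3\ell^2)^d\,2^{d(h_k+h_{k+1})}.
\end{align*}
Here $\ell\le k^2$ and $t<t_0$. For large $\ell$ the $k$-th factor is therefore at most $\exp(-ck^{1/2})$.
Since $k^{1/2}\ge\ell^{1/8}h_k/2$ and $h_i+\cdots+h_{j-1}\ge\ell$, the product is at most $\exp(-c\ell^{9/8}/2)$.
A union bound over $(i,j)$ settles (d).

Now assume (a)--(d). We make the following claim.

\smallskip\noindent
{\em Let $i<j\le2\ell$. If a cluster of $G_j$ meets $B(1)$ and contains both a vertex of block $j$ and a vertex
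$v$ of a block with index less than $i$, then there is an $(i,j)$-chain.}
\smallskip

Indeed, by (b) the cluster lies in $B(3\ell^2r_j)$. Follow a self-avoiding path in it from $v$ to block $j$, and
let $i\le k<j$. From the lower blocks, block $k$ can be entered only at a hub. So the path visits a hub of block
$k$ before its first visit to block $k+1$. By the compatibility rules, the vertices strictly between the last
such hub and that first visit form a $k$-bridge. If $k<j-1$, then this bridge and the corresponding
$(k+1)$-bridge both precede the first visit to block $k+2$. They belong to the cluster of $v$ in $G_{k+1}$, and
(b) gives $\|y_k-y_{k+1}\|\le2\ell^2r_{k+1}$. This proves the claim.

Let $Z$ be the cluster in $\xi$ of a vertex in $B(1)$. If $Z$ reached block $2\ell$, then so would the cluster of
that vertex in $G_{2\ell}$. By (a) and the claim there would be an $(\ell+1,2\ell)$-chain. As
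$n_{2\ell-1}-n_\ell\ge\ell$, this contradicts (d). Hence the highest block met by $Z$ has an index $j<2\ell$.
Then $Z$ is a cluster of $G_j$ and lies in $B(3\ell^2r_j)$.

Let $k$ be the index of the lowest block met by $Z$ and put $i:=\max\{k+1,\lceil\sqrt\ell\rceil\}$. We have
$n_{j-1}-n_{i-1}<\ell$. This is trivial if $i\ge j$, and otherwise it follows from the claim and (d). Also
$n_{i-1}-n_{k-1}\le\max\{h_k,n_{\lceil\sqrt\ell\rceil}\}\le C\ell^{5/8}$. For large $\ell$ we conclude that
\begin{align*}
n_j-n_{k-1}\le h_j+\ell+C\ell^{5/8}\le2\ell.
\end{align*}
So (c) applies to all blocks met by $Z$, and $|Z|\le2\ell e^{2d\ell}\le e^{3d\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Any two marks are linked by a finite sequence of compatible pairs, so (H2) implies \eqref{e:irred}.
The neighbours of a vertex of block $j$ belong to the blocks $j-1,j,j+1$ and lie within distance $2r_{j+1}$.
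By \eqref{e:weight}, its degree is Poisson with mean at most $t\exp(Cj^{1/2}\log j)$, while block $j$ has
$\BQ$-measure at most $Ce^{-cj^{5/4}}$. This proves (i), and in particular \eqref{e:int}.

Let $0<t<t_0$. By the Mecke equation and stationarity, $t\kappa_d\BP_t(|C^0|>n)$ is the expected number of
vertices in $B(1)$ whose cluster has more than $n$ vertices. The Cauchy--Schwarz inequality and Lemma
\ref{l:sub}, with $\ell:=\lfloor(\log n)/(3d)\rfloor$, give the bound in (ii). Hence $\theta(t)=0$.
On the other hand, $\theta(t_0)>0$ by Lemma \ref{l:critical}. Therefore $t_c=t_0$, and (iii) follows from that
lemma and the uniqueness theorem quoted in Section \ref{s:setting}.
\end{proof}

\section{Realisation as a Boolean model}\label{s:boolean}

The compatibility rules of Section \ref{s:sharp} can be encoded in the shapes of grains.

\begin{theorem}\label{t:boolean}
For each $d\ge2$ there is a Boolean model in $\R^d$ with compact grains and $0<t_c<\infty$ which has the
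properties {\rm(i)--(iii)} of Theorem \ref{t:sharp}. Almost surely each bounded set meets only finitely many
grains. If $d\ge3$, the grains are path connected.
\end{theorem}

For $d\ge3$, the union of the grains is therefore a closed set with an unbounded connected component at $t_c$.
Connected grains in the plane will appear in Theorem \ref{t:star}.

We keep the marks of Section \ref{s:sharp}. To each incompatible unordered pair $\{p,q\}$, where $p=q$ is allowed,
assign an infinite set $J_{\{p,q\}}\subset\N$, in such a way that these sets are pairwise disjoint. Let $E_p$ be the
union of the sets $J_{\{p,q\}}$ over all $q$ incompatible with $p$. Then $E_p\cap E_q$ is empty if $p,q$ are
compatible and infinite otherwise. Put $P_p:=j$ for a hub $p$ of block $j$ and $P_p:=1$ for a relay, and define
\begin{align*}
A_p:=P_p\Z+\Big\{\sum_{i\in\N\setminus E_p}a_i3^{-i}:\ a_i\in\{-1,0,1\}\Big\}.
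\end{align*}
This is a closed symmetric subset of $\R$ which contains $0$.

\begin{lemma}\label{l:digits}
If $p,q$ are compatible, then $A_p+A_q=\R$. Otherwise $A_p+A_q$ is a null set.
\end{lemma}
\begin{proof}
Every real number is an integer plus a sum $\sum_{i\in\N}a_i3^{-i}$ with $a_i\in\{-1,0,1\}$. If $p,q$ are
compatible, then one of them is a relay, and we give it the integer. As $E_p\cap E_q=\emptyset$, we can give the
digits with $i\in E_q$ to $A_p$ and the other digits to $A_q$.

Let $p,q$ be incompatible and $i\in E_p\cap E_q$. Each point of $A_p$ or $A_q$ is within distance $3^{-i}/2$ of
$3^{1-i}\Z$. So each point of $A_p+A_q$ is within distance $3^{-i}$ of this lattice, and $A_p+A_q$ fills at most two
thirds of any interval of length $3^{1-i}$. Since $i$ can be arbitrarily large, this set has no Lebesgue density point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:boolean}]
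Let $k:=\max\{2,d-1\}$ and define the compact grains
\begin{align*}
K_p:=\{z\in B(R(p)):\ \text{at least $k$ coordinates of $z$ belong to $A_p$}\},\quad p\in\BM.
\end{align*}
We check (H1) and (H2) for $\varphi(x,p,q):=\I\{K_p\cap(K_q+x)\ne\emptyset\}$.

Suppose that $z\in K_p$ and $z-x\in K_q$. Then $\|x\|\le R(p)+R(q)$. Since $2k>d$, there is a coordinate $i$ with
$z_i\in A_p$ and $z_i-x_i\in A_q$, so that $x_i\in A_p+A_q$. Lemma \ref{l:digits} gives (H1).

Let $p,q$ be compatible and $P:=\max\{P_p,P_q\}$. By the same lemma, each set $A_p\cap(A_q+x_i)$ is non-empty, and
it has period $P$. Hence every closed axis-parallel cube of side $P$ meets $A_p^d\cap(A_q^d+x)$. It follows that
$\varphi(x,p,q)=1$ whenever $B(R(p))\cap B(x,R(q))$ contains a ball of diameter $\sqrt d\,P$. For two relays of block
$j$ we have $P=1$, and such a ball exists if $\|x\|\le2\rho_j-\sqrt d$. For a hub $p$ and a relay $q$ of block $j$ we
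have $P\le j+1$. If $\|x\|\le R(p)$, the intersection contains a ball of diameter $\rho_j\ge\sqrt d\,(j+1)$. This
gives (H2), so Theorem \ref{t:sharp} applies.

For the second assertion it suffices that $\int\lambda_d(K_p+B(1))\,\BQ(dp)<\infty$. The relays of block $j$
contribute at most $m_j\mu_j/t_0$ to this integral. If $p$ is a hub of block $j$, then $R(p)\ge j$, and each point
of $K_p+B(1)$ has two coordinates within distance $3/2$ of $j\Z$. So $\lambda_d(K_p+B(1))\le CR(p)^dj^{-2}$, and
the hubs of block $j$ contribute at most $Ch_jj^{-2}$. Both contributions are summable.

Finally let $d\ge3$ and $z\in K_p$. Move the coordinates of $z$ linearly to $0$, one at a time, beginning with the
one outside $A_p$ if there is one. This path joins $z$ to the origin within $K_p$.
\end{proof}

\section{A covering lemma}\label{s:cover}

In the next lemma, each Poisson point covers the interval of those integers $n$ for which it belongs to $W_n$.
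The uncovered integers have a renewal structure, as in the random covering problem of \cite{Shepp}; see
\cite{FFS}. We need a quantitative bound which does not assume homogeneity.

\begin{lemma}\label{l:cover}
Let $\eta$ be a Poisson process with intensity measure $\nu$. Let $W_1,W_2,\dots$ be sets of finite measure
such that $W_k\cap W_n\subset W_m$ for $k\le m\le n$. Assume that for some $a\ge1$ and $c>0$,
\begin{align}\label{e:decor}
e^{-\nu(W_n\setminus W_m)}-e^{-\nu(W_n)}\le ae^{-c(n-m)},\quad m<n.
\end{align}
Let $H_1,H_2,\dots$ be events of probability at least $1/2$, such that these events and the restriction of $\eta$ to
$\bigcup_nW_n$ are mutually independent. Put $Z_n:=H_n\cap\{\eta(W_n)=0\}$. Then
\begin{align*}
\BP(\text{no $Z_n$ occurs})\le2\exp\Big(-\delta\sum_{n\ge1}e^{-\nu(W_n)}\Big),
\end{align*}
where $\delta\in(0,1]$ depends only on $a$ and $c$.
\end{lemma}
\begin{proof}
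Let $\tau\in\N\cup\{\infty\}$ be the first $n$ for which $Z_n$ occurs, and put $z_n:=\BP(Z_n)$. The event
$\{\tau=m\}$ is determined by $H_1,\dots,H_m$ and by the points in $W_1\cup\dots\cup W_m$. For $n>m$ this union is
disjoint from $W_n\setminus W_m$, so that
\begin{align*}
\BP(\{\tau=m\}\cap Z_n)=\BP(\tau=m)\,\BP(H_n)\,e^{-\nu(W_n\setminus W_m)}\le\BP(\tau=m)\big(z_n+ae^{-c(n-m)}\big).
\end{align*}
Summing over $m<n$ and adding $\BP(\tau=n)$ gives $z_n$ on the left. After rearranging,
\begin{align}\label{e:renewal}
z_n\BP(\tau\ge n)\le a\sum_{m\le n}\BP(\tau=m)e^{-c(n-m)}.
\end{align}
Choose $\beta\in(0,\min\{1,c\})$ so small that $\beta a\sum_{k\ge0}e^{(\beta-c)k}\le1/2$. Put $U_0:=0$,
$U_n:=z_1+\cdots+z_n$ and $\Phi:=\BE\exp(\beta U_{\tau\wedge N})$, where $N\in\N$. From \eqref{e:renewal} and
$U_n\le U_m+n-m$ for $m\le n$ we obtain
\begin{align*}
\Phi&=1+\sum_{n\le N}\BP(\tau\ge n)\big(e^{\beta U_n}-e^{\beta U_{n-1}}\big)
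\le1+\beta\sum_{n\le N}z_n\BP(\tau\ge n)e^{\beta U_n}\\
&\le1+\frac12\sum_{m\le N}\BP(\tau=m)e^{\beta U_m}\le1+\frac\Phi2.
\end{align*}
Thus $\Phi\le2$ and $\BP(\tau=\infty)\le2e^{-\beta U_N}$. Letting $N\to\infty$ gives the assertion with
$\delta:=\beta/2$.
\end{proof}

\section{An integral test for percolation}\label{s:test}

In this section $\xi$ is an RCM with a radius function $R$. Each mark also has a {\em mesh}
$\sigma(q)\in[1,R(q)]$, which is a non-decreasing function of $R(q)$. One may think of a vertex as a net which
fills a ball of radius $R$ and catches the objects of size at least $\sigma$. Define a measure on $\BM$ and two
functions of $s\ge1$ by
\begin{align*}
\Lambda(dq):=\kappa_dR(q)^d\,\BQ(dq),\qquad\Lambda_R(s):=\Lambda(R\le s),\qquad\Lambda_\sigma(s):=\Lambda(\sigma\le s).
\end{align*}
Let $L\colon[0,\infty)\to[0,\infty)$ be non-decreasing, unbounded and Lipschitz continuous. We assume the following.
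\begin{itemize}
\item[(A1)] If $\sigma(q)\le R(p)$ and $\|x\|\le R(q)-R(p)$, then $\varphi(x,p,q)=1$.
\item[(A2)] For $1\le s<\sigma(q)$ there are sets $N(q,s)\subset\R^d$, increasing in $s$, such that
$\{(y,q):y\in N(q,s)\}$ is measurable for each $s$, and
\begin{align*}
\lambda_d(N(q,s))\le CR(q)^ds/\sigma(q).
\end{align*}
If $\varphi(y-x,p,q)=1$ for some $x\in B(s)$ and some $p$ with $R(p)\le s$, then $y\in N(q,s)$.
\item[(A3)] $\Lambda(\BM)=\infty$ and $\sup_{s\ge1}|\Lambda_\sigma(s)-\Lambda_R(s)-L(\Lambda_R(s))|<\infty$.
\end{itemize}
Up to a bounded error, $tL(\Lambda_R(s))$ is thus the expected number of larger vertices which catch a given vertex
of radius $s$. We define
\begin{align*}
I(t):=\int_0^\infty e^{-tL(u)}\,du,
\end{align*}
and recall $t_*$ from \eqref{e:tstar}.

\begin{theorem}\label{t:test}
Assume {\rm(A1)--(A3)}. Then \eqref{e:int} holds. For each $t_1\in(0,t_*]$ there are $c,C>0$ such that
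\begin{align}\label{e:test}
c\,e^{-CI(t)}\le\theta(t)\le C\,e^{-cI(t)},\quad t\in[t_1,t_*],
\end{align}
where $e^{-\infty}:=0$. In particular, for $0<t\le t_*$ we have $\theta(t)>0$ if and only if $I(t)<\infty$.
\end{theorem}

We begin by choosing scales. Covering $B(4r)$ by balls of radius $r$ and using Lemma \ref{l:trunc}, we find
$T=T(d)\ge14$ such that
\begin{align}\label{e:T}
\BP_t(\text{$\xi_{\le r}$ contains a path from $B(4r)$ to $B(Tr)^c$})\le1/2,\quad r>0,\ t\le t_*.
\end{align}
Put $b:=2\kappa_d(T+1)^d\gamma$. By \eqref{e:radius} we have $\Lambda(s\le R\le(T+1)s)\le b/2$ for all $s>0$. Hence
the numbers $s_n:=\min\{s\ge1:\Lambda_R(s)\ge nb\}$, $n\in\N$, satisfy
\begin{align}\label{e:scales}
nb\le\Lambda_R(s_n)\le\Lambda_R((T+1)s_n)\le nb+b/2,\qquad s_{n+1}>(T+1)s_n.
\end{align}
Since $L$ is Lipschitz, (A3) implies that
\begin{align}\label{e:Lsigma}
|\Lambda_\sigma(s_n)-nb-L(nb)|\le C,
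\end{align}
and also that $\Lambda_\sigma(2s)-\Lambda_\sigma(s)$ is bounded. Summation over dyadic intervals then gives
\begin{align}\label{e:dyadic}
\int_{\{R>s\}}\frac sR\,d\Lambda\le C,\qquad\int_{\{\sigma>s\}}\frac s\sigma\,d\Lambda\le C,\qquad s\ge1.
\end{align}

We use two families of subsets of $\R^d\times\BM$. The first is
\begin{align*}
V_n:=\{(y,q):\ R(q)>2s_{n+1},\ \sigma(q)\le s_n,\ \|y\|\le R(q)-2s_{n+1}\}.
\end{align*}
The second consists of the sets $W_n$ of all $(y,q)$ such that
\begin{align}\label{e:W}
R(q)>s_n,\qquad\|y\|\le R(q)+(T+1)s_n,\qquad\sigma(q)\le Ts_n\ \text{ or }\ y\in N(q,Ts_n).
\end{align}
By \eqref{e:radius} and (A2), $W_n$ contains every vertex of radius larger than $s_n$ which has a neighbour of
radius at most $s_n$ in $B(Ts_n)$. As $n$ grows, the first condition in \eqref{e:W} becomes stronger and the other
two become weaker. Hence $W_k\cap W_n\subset W_m$ for $k\le m\le n$.

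\begin{lemma}\label{l:volumes}
We have $\lambda(V_n)\ge L(nb)-C$ and $\lambda(W_n)\le L(nb)+C$. Moreover, \eqref{e:decor} holds for
$\nu=t\lambda$, with constants that do not depend on $t\in[t_1,t_*]$.
\end{lemma}
\begin{proof}
Using $(1-u)^d\ge1-du$ and \eqref{e:dyadic}, we get
\begin{align*}
\lambda(V_n)\ge\Lambda(R>2s_{n+1},\,\sigma\le s_n)-C\ge\Lambda_\sigma(s_n)-\Lambda_R(2s_{n+1})-C.
\end{align*}
By \eqref{e:scales} and \eqref{e:Lsigma}, this is at least $L(nb)-C$.

The section $\{y:(y,q)\in W_n\}$ is empty unless $R(q)>s_n$. Its volume is then at most
$\kappa_dR(q)^d(1+Cs_n/R(q))$. The volume is also at most $CR(q)^ds_n/\sigma(q)$. This follows from the previous
bound if $\sigma(q)\le Ts_n$, and from (A2) otherwise. By \eqref{e:dyadic},
\begin{align}\label{e:Wtail}
\lambda(\{(y,q)\in W_n:\sigma(q)>s\})\le Cs_n/s,\quad s\ge1.
\end{align}
Splitting $W_n$ according to whether $\sigma(q)\le s_n$, we obtain
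\begin{align*}
\lambda(W_n)\le\Lambda(R>s_n,\,\sigma\le s_n)+C=\Lambda_\sigma(s_n)-\Lambda_R(s_n)+C\le L(nb)+C.
\end{align*}

For the last assertion let $m<n$ and $k:=\lfloor(m+n)/2\rfloor$. Suppose first that all marks with $R>s_n$ have
$\sigma>s_k$. Then $\lambda(W_m\cap W_n)\le Cs_m/s_k\le C2^{-(k-m)}$ by \eqref{e:Wtail}. This suffices, since the
left-hand side of \eqref{e:decor} is at most $t\lambda(W_m\cap W_n)$.

Otherwise some mark has $R>s_n$ and $\sigma\le s_k$. As $\sigma$ is a non-decreasing function of $R$, all marks with
$\sigma>s_k$ then have $R>s_n$. So $W_n$ contains the set
\begin{align*}
\{(y,q):\ s_k<\sigma(q)\le s_n,\ \|y\|\le R(q)\}.
\end{align*}
By \eqref{e:Lsigma} this set has measure at least $(n-k)b-C$, and by \eqref{e:Wtail} its intersection with $W_m$ has
measure at most $C$. Hence $e^{-t\lambda(W_n\setminus W_m)}\le Ce^{-t_1b(n-k)}$, which again suffices.
\end{proof}

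\begin{proof}[Proof of Theorem \ref{t:test}]
Let $n(p):=\min\{n:R(p)\le s_n\}$. By \eqref{e:radius} and \eqref{e:scales},
\begin{align}\label{e:level}
\BQ(\{p:n(p)>n\})\le\gamma s_n^{-d}\le\gamma\,15^{1-n}.
\end{align}
The possible neighbours $(y,q)$ of $(0,p)$ with $R(q)\ge R(p)$ form a set of $\lambda$-measure at most
$2^d\Lambda_R(s_{n(p)})+\lambda(W_{n(p)})\le Cn(p)$. By symmetry and \eqref{e:level}, this implies \eqref{e:int}.
Since $L$ is non-decreasing, we also have
\begin{align}\label{e:sumint}
I(t)/b-1\le\sum_{n\ge1}e^{-tL(nb)}\le I(t)/b.
\end{align}

We now prove the lower bound in \eqref{e:test}. Say that $(x,p)$ {\em covers the origin} if $\|x\|\le R(p)$. If in
addition $s_n<R(p)\le s_{n+1}$, then every $(y,q)\in V_n$ satisfies $\sigma(q)\le R(p)$ and
$\|x-y\|\le R(q)-R(p)$. By (A1) it is adjacent to $(x,p)$. Moreover, $(y,q)$ itself covers the origin and has radius
larger than $s_{n+1}$. Hence $C^{(0,p)}$ is infinite if, for some $n_0$, we have $R(p)>s_{n_0}$ and $\eta(V_n)\ge1$
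for all $n\ge n_0$.

By Lemma \ref{l:volumes} we can fix $n_0$ such that $e^{-t_1\lambda(V_n)}\le1/2$ for $n\ge n_0$. Note that
$\BQ(R>s_{n_0})>0$, since $\Lambda(\BM)=\infty$. The Harris--FKG inequality gives
\begin{align*}
\theta(t)\ge\BQ(R>s_{n_0})\prod_{n\ge n_0}\big(1-e^{-t\lambda(V_n)}\big)
\ge c\exp\Big(-2\sum_{n\ge n_0}e^{-t\lambda(V_n)}\Big).
\end{align*}
Lemma \ref{l:volumes} and \eqref{e:sumint} yield the lower bound.

For the upper bound, let
\begin{align*}
S_n:=\{(x,p):\ R(p)\le s_n,\ 2s_n<\|x\|\le(T+2)s_n\},
\end{align*}
and let $H_n$ be the event that no path with all its vertices in $S_n$ leads from $B(4s_n)$ to $B(Ts_n)^c$. By
\eqref{e:T} we have $\BP_t(H_n)\ge1/2$. The sets $S_n$ are pairwise disjoint by \eqref{e:scales}. They are also disjoint
from every $W_m$. For $m\ge n$ this is clear from the radii. For $m<n$, a point of $W_m$ with radius at most $s_n$ lies
in $B(s_n+(T+1)s_m)\subset B(2s_n)$. So all assumptions of Lemma \ref{l:cover} are satisfied.

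Suppose that $H_n$ occurs and $\eta(W_n)=0$, for some $n\ge n(p)$. Consider a path from $(0,p)$ through vertices of
radius at most $s_n$. If it left $B(Ts_n)$, then the part between its first exit from this ball and the last preceding
visit to $B(4s_n)$ would lie in $S_n$, contrary to $H_n$. So all such paths stay in $B(Ts_n)$. Since $\eta(W_n)=0$,
their vertices have no neighbours of radius larger than $s_n$. Thus $C^{(0,p)}$ lies in $B(Ts_n)$ and is finite.

Applying Lemma \ref{l:cover} to the indices $n\ge n(p)$, we obtain
\begin{align*}
\BP_t(|C^{(0,p)}|=\infty)\le2e^{n(p)}\exp\Big(-\delta\sum_{n\ge1}e^{-t\lambda(W_n)}\Big).
\end{align*}
By \eqref{e:level}, $e^{n(p)}$ is $\BQ$-integrable. Lemma \ref{l:volumes} and \eqref{e:sumint} complete the proof.
\end{proof}

\section{The weighted RCM and star-shaped grains}\label{s:examples}

We first apply Theorem \ref{t:test} to a weighted RCM. Let $\BQ$ be uniform on $\BM=(0,1)$. For $\alpha>0$ and
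$\beta\ge0$ put
\begin{align*}
\psi(w):=\alpha\big(\log(e+w)+\beta\log\log(e+w)\big),\quad w\ge0,\qquad f(p):=e^{\psi(\log(1/p))},
\end{align*}
and define
\begin{align}\label{e:kernel}
g(p,q):=\max\Big\{p\wedge q,\ \frac{p\vee q}{f(p\vee q)}\Big\},\qquad\varphi(x,p,q):=\I\{g(p,q)\|x\|^d\le1\}.
\end{align}
The kernel $g$ is symmetric and non-decreasing in each argument. It is a logarithmic perturbation of the kernel
$p\vee q$, which is studied on the line in \cite{GL}.

\begin{theorem}\label{t:weighted}
Let $\alpha>1/(\kappa_d\varepsilon_d)$ and $\beta\ge0$. The weighted RCM \eqref{e:kernel} is irreducible, the degree
of its typical vertex has finite moments of all orders, and
\begin{align*}
t_c=\frac1{\kappa_d\alpha}.
\end{align*}
Moreover, there are $c,C>0$ such that the following statements hold for all sufficiently small $h>0$.
\begin{itemize}
\item[{\rm(i)}] If $\beta>1$, then $\theta(t_c)>0$.
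\item[{\rm(ii)}] If $\beta=1$, then $\theta(t_c)=0$ and $h^C\le\theta((1+h)t_c)\le h^c$.
\item[{\rm(iii)}] If $\beta<1$, then $\theta(t_c)=0$ and
$\exp(-Ch^{\beta-1})\le\theta((1+h)t_c)\le\exp(-ch^{\beta-1})$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $d_\varphi(p,q)=\kappa_d/g(p,q)>0$, so \eqref{e:irred} holds. Since $g(p,q)\ge(p\vee q)/f(q)$, a vertex with
mark $q$ has a Poisson degree with mean at most $t\kappa_df(q)(1+\log(1/q))$. All powers of this function of $q$ are
integrable.

Put $R(p):=p^{-1/d}$ and $F(s):=s\exp(\psi(d\log s)/d)$, $s\ge1$. If $R(p)\le R(q)$, then
\begin{align*}
\varphi(x,p,q)=\I\big\{\|x\|\le\min\{R(q),F(R(p))\}\big\}.
\end{align*}
So $R$ is a radius function with $\gamma=1$, and $t_*=\varepsilon_d>1/(\kappa_d\alpha)$. Define the mesh by
$\sigma(q):=\min\{s\ge1:F(s)\ge R(q)\}$. Then (A1) is immediate. If $1\le s<\sigma(q)$, then $F(\sigma(q))=R(q)$ by
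continuity, and $F(s)\le R(q)s/\sigma(q)$ because $F(s)/s$ is increasing. Hence (A2) holds with $N(q,s):=B(2F(s))$.
Finally,
\begin{align*}
\Lambda_R(s)=\kappa_dd\log s,\qquad\Lambda_\sigma(s)=\Lambda_R(F(s))=\Lambda_R(s)+\kappa_d\psi(d\log s),
\end{align*}
so that (A3) holds with $L(u):=\kappa_d\psi(u/\kappa_d)$.

For $t=(1+h)/(\kappa_d\alpha)$ with $h>-1$, the substitution $v=\log(e+u/\kappa_d)$ gives
\begin{align*}
I(t)=\kappa_d\int_1^\infty e^{-hv}v^{-\beta(1+h)}\,dv.
\end{align*}
This is infinite for $h<0$ and finite for $h>0$. For $h=0$ it is finite exactly when $\beta>1$. As $h\downarrow0$, it
has order $\log(1/h)$ if $\beta=1$ and order $h^{\beta-1}$ if $\beta<1$. Theorem \ref{t:test} gives all remaining
assertions.
\end{proof}

Our last result shows that for Boolean models the shape of the grains alone can produce the jump, with the
distribution of their sizes given in advance. By the {\em radius} of a grain $K$ we mean $\max_{x\in K}\|x\|$.

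\begin{theorem}\label{t:star}
Let $\mu$ be a probability measure on $[1,\infty)$ such that
\begin{align*}
\gamma:=\sup_{r>0}r^d\mu([r,\infty))<\infty,\qquad\int r^d\,\mu(dr)=\infty.
\end{align*}
For every $t_0\in(0,\varepsilon_d/\gamma]$ there is an irreducible isotropic Boolean model with star-shaped compact
grains, radius distribution $\mu$ and finite mean degree, such that
\begin{align*}
t_c=t_0\qquad\text{and}\qquad\theta(t_c)>0.
\end{align*}
Almost surely each bounded set meets only finitely many grains.
\end{theorem}
\begin{proof}
For $r\ge1$ and an integer $m\ge4$, let $S(r,m)$ be the intersection of $B(r)$ with the union of the hyperplanes
\begin{align*}
\{x\in\R^d:\ x_1\sin(\pi j/m)=x_2\cos(\pi j/m)\},\quad j=0,\dots,m-1.
\end{align*}
In the plane this is an asterisk made of $m$ segments. The set is symmetric and star-shaped, and we need three further
properties. First, each point of $B(r)$ is within distance $\pi r/(2m)$ of one of the hyperplanes. Second, the convex
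hull of $S(r,m)$ contains $B(r/2)$. Indeed, if a plane parallel to the first two axes meets $B(r/2)$, then it meets
this hull in a set containing a centred regular $2m$-gon with circumradius at least $\sqrt3\,r/2$, and hence with
inradius larger than $r/2$. Third,
\begin{align}\label{e:parallel}
\lambda_d(S(r,m)+B(2s))\le4ms\,\kappa_{d-1}(3r)^{d-1},\quad s\le r.
\end{align}

Let $L(u):=t_0^{-1}(\log(e+u)+2\log\log(e+u))$ and $\Lambda_R(s):=\kappa_d\int_{[1,s]}r^d\,\mu(dr)$. Define
\begin{align*}
\sigma(r):=\min\{s\ge1:\ \Lambda_R(s)+L(\Lambda_R(s))\ge\Lambda_R(r)\},\qquad m(r):=\lceil4r/\sigma(r)\rceil.
\end{align*}
Then $\sigma$ is non-decreasing, $\sigma(r)\le r$ and $4\le m(r)\le5r/\sigma(r)$. As the typical grain we take
$S(r,m(r))$, where $r$ has law $\mu$, turned by an independent uniform rotation. Its radius is $r$, and we give it
the mesh $\sigma(r)$.

To check (A1), consider a grain of radius $r$ and a grain of radius $r'\ge\sigma(r)$ whose ball lies in the ball of
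the first. If the grains were disjoint, then the second would avoid all hyperplanes of the first. Being connected, it
would lie in one of the convex cells between them, and so would its convex hull. Its centre would then be at distance
at least $\sigma(r)/2$ from the hyperplanes. This is impossible, because $\pi r/(2m(r))\le\pi\sigma(r)/8$.

By \eqref{e:parallel}, assumption (A2) holds with $N(K,s):=K+B(2s)$. For (A3), put
$y:=\Lambda_R(s)+L(\Lambda_R(s))$ and note that $\sigma(r)\le s$ if and only if $\Lambda_R(r)\le y$. The function
$\Lambda_R$ is unbounded and its jumps, including a possible jump at $1$, are at most $\kappa_d\gamma$. Hence
$y-\kappa_d\gamma\le\Lambda_\sigma(s)\le y$.

We have $I(t)<\infty$ exactly for $t\ge t_0$. Theorem \ref{t:test} therefore gives \eqref{e:int}, $t_c=t_0$ and
$\theta(t_c)>0$. Any two grains contain a pair of non-parallel $(d-1)$-dimensional discs, so $d_\varphi(K,K')>0$ and
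the model is irreducible. Finally, by \eqref{e:parallel} and \eqref{e:dyadic},
\begin{align*}
\int\lambda_d(K+B(1))\,\BQ(dK)\le C\int\sigma^{-1}\,d\Lambda\le C(\Lambda_\sigma(1)+1)<\infty,
\end{align*}
which proves the last assertion.
\end{proof}

\begin{remark}\label{r:moment}\rm
No moment condition on the radius that is weaker than the $d$-th moment implies \eqref{e:belief}. Indeed, let $\chi\ge0$
satisfy $\chi(r)=o(r^d)$. Choose $a_1\ge1$ and $a_{k+1}\ge2a_k$ such that $\chi(a_k)\le2^{-k}a_k^d$ for all $k$, and let
$\mu$ be proportional to $\sum_ka_k^{-d}\delta_{a_k}$. Then $\int\chi\,d\mu<\infty$, and Theorem \ref{t:star} applies.
On the other hand, the theorem does not extend to any $\mu$ with $\int r^d\,\mu(dr)<\infty$. In that case the model of
balls has a positive critical intensity \cite{Gouere08}, and this is a lower bound on $t_c$ for all shapes.
\end{remark}

\begin{remark}\label{r:truncation}\rm
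By Lemma \ref{l:trunc}, no graph $\xi_{\le r}$ percolates at any intensity $t\le t_*$, although $t_c<t_*$ in Theorems
\ref{t:sharp}, \ref{t:boolean} and \ref{t:weighted}. So the critical intensities of the truncated models do not
converge to $t_c$. This is in contrast with the truncation theorem of \cite{Moench26} for long-range percolation
without marks. It also explains why the method of \cite{KN,OAI1,Pei} cannot apply here, since that method derives
percolation of a finite range model from $\theta(t)>0$. We do not know whether an exponential moment of the typical
degree implies \eqref{e:belief} for all stationary marked RCMs with $d\ge2$.
\end{remark}

\end{document}
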